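\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Roth's Discrepancy Bound for the Homothets\\ of an Arbitrary Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how evenly $N$ points on the torus can be distributed with respect to the translated and contracted copies of one convex body $K\subset\R^d$. We prove that some copy always has discrepancy at least $c_d(\log(N|K|))^{(d-1)/2}$. No regularity of $K$ is assumed, and the constant depends on the dimension alone. For arbitrary convex bodies this bound was known in the plane, by a theorem of Beck from 1988. Our estimate is a mean square bound, valid for all stationary point processes, and in this form its order is optimal. We also show that only polytopes can attain that order. The proof adapts the anisotropic rescaling by which Kutyniok and Petersen obtained uniform estimates for shearlet coefficients at edges.
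\end{abstract}

\noindent{\bf Keywords.} Irregularities of distribution, Convex bodies, Homothetic discrepancy, Number variance, Anisotropic scaling.

\section{Introduction}

A basic task in sampling and numerical integration is to place finitely many points so that every set of a given family receives its fair share. The theory of irregularities of distribution measures how far this must fail \cite{BC}. The answer depends strongly on the boundaries of the sets: curved boundaries force errors of polynomial size, whereas axis-parallel boxes force only logarithmic ones.

We consider the family generated from one convex body $K\subset\R^d$ by translations and contractions. For a set $\mathcal P\subset[0,1)^d$ of $N$ points, let
\[
D(x,\lambda):=\#\big((\mathcal P+\Z^d)\cap(x+\lambda K)\big)-N\lambda^d|K|,\qquad x\in[0,1)^d,\ 0<\lambda\le1 .
\]
Two questions arise. The first is whether the lower bound that Roth proved for boxes holds for \emph{every} convex body. The second is which bodies can have a discrepancy of such small order.

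\subsection{Related Work}

Roth \cite{Roth} proved the lower bound $(\log N)^{(d-1)/2}$ for axis-parallel boxes. If a convex body may also be rotated, the discrepancy is at least of order $N^{1/2-1/(2d)}$ whatever its shape \cite{BeckI}. Without rotations the shape matters. Beck \cite{BeckII} showed that the homothets of every planar convex body have discrepancy at least of order $(\log N)^{1/2}$. Finer planar results are in \cite{BT,Beretti}.

In higher dimensions the problem was taken up by K\'arolyi \cite{Kar1,Kar2} and by Drmota \cite{Drmota}, who obtained Roth's order for the homothets of a simple polytope. Recently Brandolini, Colzani and Travaglini \cite{BCT} proved the order $N^{1/2-1/(2d)}$ for smooth bodies with finite order of contact. To our knowledge, the extension of Beck's theorem to all convex bodies has remained open for every $d\ge3$, and we know of no earlier lower bound in that generality which tends to infinity. One obstacle is that the Fourier transform of a planar convex body is governed by two caps, while this fails in higher dimensions \cite{BCT}.

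Our method comes from edge detection. Kutyniok and Petersen \cite{KP} estimate a shearlet coefficient of $\chi_S$ by moving the shear and the anisotropic dilation from the test function to the set. The test function is then fixed and sees only one piece of the boundary, which is compared in $L^1$ with a model set. This gives lower bounds that are uniform over a whole class of edges.

\subsection{Our Contribution}

We answer the first question affirmatively in all dimensions. If $R=(N|K|)^{1/d}$ exceeds a constant depending on $d$, then
\begin{equation}\label{eq:intro}
\frac1{\log R}\int_{1/R}^1\int_{[0,1)^d}|D(x,\lambda)|^2\,dx\,\frac{d\lambda}{\lambda}\ \ge\ c_d(\log R)^{d-1}.
\end{equation}
Hence \emph{Roth's bound holds for the homothets of every convex body}, with a constant that is \emph{uniform in the body}. Concerning the second question, we show that for large $N$ the constant grows at least linearly with the number of facets. In particular, \emph{only polytopes can have mean square discrepancy of Roth's order}. Both results hold for stationary point processes, and in that setting the order is \emph{optimal}. The logarithmic average over $\lambda$ is used in the proof, and we make no claim about the average with respect to $d\lambda$.

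The rescaling idea of \cite{KP} enters three times. It gives a lower bound for $\widehat\chi_K$ in terms of cap volumes that is uniform over all convex bodies. It provides the coordinate changes with which we zoom in on the boundary, the dilation now being dictated by $K$ instead of being parabolic. Finally, it lets us replace $K$ by a half-cylinder near a facet. Our test functions are band-limited, and the volume growth implied by convexity takes over the role that compact support plays in \cite{KP}.

The argument runs as follows. If the discrepancy is small, most of the boundary consists of very flat pieces. If the visible pieces all have the same slope, they form a facet, and we use induction on the dimension. Otherwise two of them occupy disjoint cones of frequencies, and we zoom in on the one that contributes less. The factor $2$ gained in each zoom pays for the scales that are used up.

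We also use several older ideas. Lemma \ref{lem:empty} is a form of the Cassels--Montgomery inequality \cite{Mont}, proved by Roth's observation that small sets are mostly empty. Averaging the Fourier transform over dilations is Beck's method, and planar versions of Proposition \ref{prop:cap} appear in \cite{BeckII,BT}. Gaining one logarithm per dimension from dyadic slabs parallels the lower bound of B\'ar\'any and Larman \cite{BL} for the wet part of a convex body.

\subsection{Outline}

Section \ref{sec:setup} introduces point fields, caps and charts. Section \ref{sec:flat} shows that small discrepancy forces flat pieces, and treats the two possible configurations of such pieces. The main theorem follows in Section \ref{sec:main}, and its optimality in Section \ref{sec:opt}. Section \ref{sec:proofs} contains the proofs of four technical lemmata.

\section{Point Fields and Caps}\label{sec:setup}

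Throughout, $\hat f(\xi)=\int f(y)e^{-2\pi i\xi\cdot y}dy$, the closed centered ball of radius $r$ is $B_r$, and $\osc_E\xi:=\sup_{y,y'\in E}\xi\cdot(y-y')$. Constants, including those implied by $\lesssim$ and $\asymp$, depend only on $d$. We use John's theorem in the following form: every convex body in $\R^d$ has an affine image between $B_1$ and $B_d$, and the map can be taken linear if the body is symmetric about the origin \cite{Sch}.

\subsection{Point Fields}

The induction produces weighted, non-periodic point sets. We therefore work with the following class.

\begin{definition}
A \emph{point field of density $\rho>0$} is a stationary random positive measure $X$ on $\R^d$ such that, for all bounded Borel sets $E$,
\[
\E X(E)=\rho|E|,\qquad \mathbb P(X(E)>0)\le\rho|E|,\qquad \E X(E)^2<\infty .
\]
\end{definition}

Every stationary point process of intensity $\rho$ with locally finite second moments is a point field. So is the counting measure of $\mathcal P+\Z^d-x$ with $x$ uniform in $[0,1)^d$. It has density $N$, and $\Var X(\lambda K)=\int|D(x,\lambda)|^2dx$.

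Write $X(f)=\int f\,dX$. By \cite[Chapter 8]{DVJ} there are positive measures $\gamma$ and $\sigma$, the latter even, such that
\begin{equation}\label{eq:spec}
\E X(f)X(g)=\iint f(y)g(y+v)\,dy\,d\gamma(v),\qquad \E|X(f)-\rho\hat f(0)|^2=\int|\hat f|^2d\sigma
\end{equation}
for Schwartz functions and for bounded Borel functions of compact support. We call $\sigma$ the \emph{spectral measure}. The image of $X$ under $M\in GL(d,\R)$ is a point field with density $\rho/|\det M|$. Its spectral measure is $|\det M|^{-2}$ times the image of $\sigma$ under $M^{-T}$.

Fix an even $\omega\in C_c^\infty(-1,1)$ with $0\le\omega\le1$ and $\omega=1$ on $[-\frac12,\frac12]$. For a parallelepiped $Q=M[-1,1]^d$, define $f_Q$ by $\hat f_Q(M\xi)=\prod_i\omega(\xi_i)$. In the next three lemmata, $X$ is a point field of density $\rho$.

\begin{lemma}\label{lem:empty}
There is a constant $C_1$ such that $|Q|\ge C_1\rho$ implies $\E|X(f_Q)-\rho|\ge\rho/4$, and hence $\sigma(Q)\ge\rho^2/16$.
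\end{lemma}

The second lemma says that a resonance in a small frequency set forces a full share of spectral mass in any convex set centered around it.

\begin{lemma}\label{lem:spread}
Let $\Xi\subset\R^d\setminus\{0\}$ be a convex body that is symmetric about $\xi_0$. Let $f\ne0$ be a Schwartz function with $\hat f$ supported in $\xi_0+\frac1{2d}(\Xi-\xi_0)$. If $\E|X(f)|\ge\kappa\rho\|f\|_1$ with $\kappa>0$, then $\sigma(\Xi)\gtrsim\kappa^3\rho|\Xi|$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $P=\prod_i[-b_i,b_i]$ and $P^*=\prod_i[-1/b_i,1/b_i]$. If $f$ is a bounded Borel function supported in $P$, then
$\E|X(f)|^2\lesssim\|f\|_2^2\,|P|\,(\rho^2+\sigma(P^*))$.
\end{lemma}

The proofs are given in Subsection \ref{sec:proofsA}.

\subsection{A Uniform Lower Bound}

For a convex body $K$ and $\xi\in\R^d$, define a cap and its volume by
\[
K(\xi):=\{y\in K:\ \xi\cdot y\le\min_{y'\in K}\xi\cdot y'+1\},\qquad V(\xi):=|K(\xi)|,
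\]
and put $V^*(\xi):=\max(V(\xi),V(-\xi))$. Contracting towards a minimizer of $\xi$ shows that
\begin{equation}\label{eq:hom}
V(\xi/s)\le s^dV(\xi)\ \text{ for }s\ge1,\qquad\text{and so}\qquad V(\xi)\ge|K|(1+\osc_K\xi)^{-d}.
\end{equation}

\begin{proposition}\label{prop:cap}
For every convex body $K\subset\R^d$ and every $\xi\in\R^d$,
\[
\int_1^2|\widehat\chi_K(\lambda\xi)|^2d\lambda\gtrsim V^*(\xi)^2 .
\]
\end{proposition}

\begin{proof}
The left side is even in $\xi$, so it suffices to treat $V$. Let $\mu$ be the image of $V(\xi)^{-1}\chi_K\,dy$ under $y\mapsto\xi\cdot y-\min_K\xi$. It is supported in $[0,\infty)$, and $|\hat\mu(\lambda)|=|\widehat\chi_K(\lambda\xi)|/V(\xi)$. By \eqref{eq:hom}, $\mu[0,1]=1$ and $\mu[0,s]\le s^d$ for $s\ge1$.

Suppose that $\int_1^2|\hat\mu_j|^2\to0$ for a sequence of such measures. A subsequence converges vaguely, and by the growth bound also in $\mathcal S'$, to a measure $\mu$ on $[0,\infty)$ with $\mu[0,1]\ge1$. The distribution $\hat\mu$ vanishes on $(1,2)$. It is the boundary value of the function $\int e^{-2\pi i\zeta s}d\mu(s)$, holomorphic for $\operatorname{Im}\zeta<0$. A holomorphic function whose distributional boundary value vanishes on an interval is zero \cite[Section 3.1]{Hor}. Hence $\mu=0$, a contradiction.
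\end{proof}

This already removes the assumption of finite order of contact from the bound in \cite{BCT}.

\begin{corollary}
Suppose that every boundary point of $K$ lies in a ball of radius $r$ contained in $K$. Then
$\int_{1/2}^1\int|D(x,\lambda)|^2dx\,d\lambda\ge c(d,r)N^{1-1/d}$.
\end{corollary}

\begin{proof}
The caps of $K/2$ satisfy $V(\xi)\ge c(d,r)(1+|\xi|)^{-(d+1)/2}$. Combine Proposition \ref{prop:cap} with Lemma \ref{lem:empty} for the centered cube of volume $C_1N$.
\end{proof}

\subsection{Construction of Charts}

Let $d\ge2$ and $k=d-1$. We write points as $(x,z)$ and frequencies as $(\eta,t)$ in $\R^k\times\R$. Projections are taken onto $\R^k$.

Choose $r_1\geq 1$ such that every convex set in $\R^k$ that contains $B_4$ and has volume at most $2|B_{4k}|$ lies in $B_{r_1}$. Fix a constant $r_0\ge8r_1$ that is large enough for Lemma \ref{lem:first} below.

\begin{definition}
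An invertible affine map $\Phi$ is a \emph{chart with parameter $A\ge1$} for $K$ if the body $\Phi K$ satisfies
\begin{enumerate}
\item[(C1)] $B_2\times[1,2]\subset\Phi K$,
\item[(C2)] $z\ge\max(0,8|x|-r_0)$ for all $(x,z)\in\Phi K$,
\item[(C3)] $V^*(\xi)\ge A^{-1}(1+|\xi|)^{-d}$ for all $\xi$, where $V^*$ refers to $\Phi K$.
\end{enumerate}
The \emph{volume} of the chart is $|\Phi K|$. Its \emph{cone} is $\Gamma=\Phi_0^T\{(\eta,t):|\eta|<3|t|\}$, where $\Phi_0$ is the linear part of $\Phi$.
\end{definition}

A chart with parameter $A$ is also a chart with any larger parameter.

\begin{lemma}\label{lem:first}
For every convex body $K$ and every unit vector $u$ there is a chart, with parameter and volume $O(1)$, that maps the supporting hyperplane with outer normal $u$ to $\{z=0\}$.
\end{lemma}

\begin{proof}
After an affine map, $B_4\subset K\subset B_{4d}$ and the given hyperplane supports $K$ horizontally from below, at a point $y_0$. Apply a translation, a horizontal shear and a vertical dilation that together send $y_0$ to the origin and the center of the balls to $(0,2)$. The image contains the origin and $B_4\times\{2\}$, which gives (C1). It lies in $\{z\ge0\}$ and in a ball of radius $O(1)$. This gives (C2) for large $r_0$, and (C3) by \eqref{eq:hom}.
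\end{proof}

Suppose now that $K$ itself satisfies (C1)--(C3). For a slope $p\in\R^k$ put
\[
\nu_p:=(-p,1),\qquad \ell_p(y):=\nu_p\cdot y-\min_K\nu_p,\qquad K_{p,\tau}:=\{y\in K:\ell_p(y)\le\tau\}.
\]
Let $S_{p,\tau}$ be the projection of the cap $K_{p,\tau}$, and let $\Sigma_{p,\tau}$ be the projection of the slice $K\cap\{\ell_p=\tau\}$. We will use the inequality
\begin{equation}\label{eq:chord}
|E|\ge\tfrac ld\,|\text{projection of }E|
\end{equation}
for a convex body $E$ containing a vertical segment of length $l$. It holds because the length of the vertical chords is a concave function on the projection.

\begin{lemma}\label{lem:geo}
Let $|p|\le2$, $0<\tau\le1$, and $\xi=(\eta,0)+t\nu_p$.
\begin{enumerate}
\item[(i)] We have $S_{p,\tau}\subset B_{r_0/2}$, and $|x|\le r_0(1+\ell_p(x,z))$ on $K$.
\item[(ii)] The cap $K_{p,\tau}$ contains a vertical segment of length $\gtrsim\tau$, and $|K_{p,\tau}|\asymp\tau|S_{p,\tau}|$.
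\item[(iii)] If $\tau\le z\le1$, then $S_{p,\tau}\subset\Sigma_{p,z}+B_{r_0z}$.
\item[(iv)] If $t\tau\ge1$ and $\osc_{S_{p,\tau}}\eta<t\tau$, then $K_{p,\tau}\subset K(\xi/(2t\tau))$ and $V(\xi)\ge(2t\tau)^{-d}|K_{p,\tau}|$.
\item[(v)] If $\tau\le1/A$, then $V^*(\xi)\gtrsim\tau|S_{p,\tau}|\,(1+|\eta|+\tau|t|)^{-d}$.
\end{enumerate}
\end{lemma}

The proof is given in Subsection \ref{sec:proofsB}.

\section{Detection and Classification of Flat Pieces}\label{sec:flat}

In this section $d\ge2$, $|K|=1$, and $X$ has density $R^d$, where $R$ is sufficiently large in terms of $d$. For a cone $\Gamma$ we set
\[
\D(\Gamma):=\int_{1/R}^1\int_\Gamma|\widehat\chi_{\lambda K}|^2d\sigma\,\frac{d\lambda}\lambda,\qquad
\D:=\D(\R^d)=\int_{1/R}^1\Var X(\lambda K)\frac{d\lambda}\lambda .
\]
Fix the constants
\[
M_0:=32r_1,\qquad a:=d+10+\log_2M_0,\qquad \epsilon:=\frac1{8(a+2)} .
\]
We consider a chart $\Phi$ with parameter $A$ and cone $\Gamma$, under the standing assumptions
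\begin{equation}\label{eq:stand}
\D\le(\log R)^{d+1},\qquad(\log R)^{1/5}\le\log A\le\epsilon\log R,\qquad|\Phi K|\le R^{1/2}.
\end{equation}
In particular $\D\le(\log A)^{5d+5}$, which is smaller than any fixed positive power of $A$.

Because $\D$ involves many dilations, we may choose the density freely when we pass to the chart. Given $\rho$, define $\lambda_0$ by $\rho|\Phi K|=(\lambda_0R)^d$, and let $X'$ be the image of $X$ under $\Phi_0/\lambda_0$. Then $X'$ has density $\rho$, and $X'(\lambda\Phi K)$ is distributed as $X(\lambda\lambda_0K)$. If $A\le\rho\lambda^d\le R^{1/2}$, then $\lambda\lambda_0\in[1/R,1]$, because $1\lesssim|\Phi K|\le R^{1/2}$.

For the rest of the section we write $K$, $X$, $\sigma$ and $\Gamma=\{|\eta|<3|t|\}$ for the transformed objects. The numbers $\D$ and $\D(\Gamma)$ keep their meaning. For every choice of $\rho$ we then have
\begin{equation}\label{eq:transfer}
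\int_{\{A\le\rho\lambda^d\le R^{1/2}\}}\int_\Gamma|\widehat\chi_{\lambda K}|^2d\sigma\,\frac{d\lambda}\lambda\le\D(\Gamma),
\end{equation}
and likewise with $\R^d$ in place of $\Gamma$. By Proposition \ref{prop:cap},
\begin{equation}\label{eq:V}
\int_\Gamma (V^*)^2d\sigma\lesssim\D(\Gamma)\quad\text{and}\quad\int (V^*)^2d\sigma\lesssim\D\qquad\text{if }A\le\rho\le A^{a+1}.
\end{equation}

We begin with a crude bound that holds in every chart.

\begin{proposition}\label{prop:crude}
We have $\D(\Gamma)\ge A^{-4d}$.
\end{proposition}

\begin{proof}
Take $Q=[-1,1]^k\times[-A^2,A^2]$ and $\rho=|Q|/C_1$. Lemma \ref{lem:empty} gives $\sigma(Q)\gtrsim A^4$. On $Q\setminus\Gamma$ we have $|\xi|\lesssim1$, so $\sigma(Q\setminus\Gamma)\lesssim A^2\D$ by (C3) and \eqref{eq:V}. Thus $\sigma(Q\cap\Gamma)\gtrsim A^4$. Since $V^*\gtrsim A^{-1-2d}$ on $Q$, we get $\D(\Gamma)\gtrsim A^{2-4d}$.
\end{proof}

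\subsection{Detection of Flat Pieces}

Let $\varphi$ be the convex function whose graph is the lower boundary of $K$. Let $\Omega$ be the set of interior points of its domain at which $\nabla\varphi$ exists and $|\nabla\varphi|\le2$. By (C1) and (C2), $0\le\varphi\le1$ on $B_2$. Hence $|\nabla\varphi|\le1$ wherever the gradient exists in $B_1$, and $\Omega$ contains almost all of $B_1$. Put
\[
G:=A^{1/(8d)},\qquad T:=A^a,\qquad\beta:=G^{-1/2}.
\]

\begin{definition}
A point $x\in\Omega$ with slope $p=\nabla\varphi(x)$ is \emph{flat} if $S_{p,1/T}$ contains a ball of radius $1/G$.
\end{definition}

\begin{proposition}\label{prop:detect}
The points of $\Omega$ that are not flat lie in a set of measure at most $\beta$.
\end{proposition}

\begin{proof}
Put $H=G^kT$ and choose the density $\rho=2^dGH/C_1$, to which \eqref{eq:V} applies. A smooth partition of unity in $\log|t|$ gives
\[
\omega(t/H)-\omega(t/A)=\sum_{i\in I}\big(\theta_i(t)+\theta_i(-t)\big),\qquad\#I\lesssim\log A .
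\]
Here $\theta_i$ is real, smooth and supported in $|t-t_i|\le t_i/(4d)$, with $A/4\le t_i\le2H$ and $\|\hat\theta_i\|_1\lesssim1$.

\emph{Step 1: a resonance at each point that is not flat.} Let $x$ be such a point, with slope $p$. By John's theorem, $S_{p,1/T}$ has width at most $2k/G$ in some direction. Let $U\subset\R^k$ be a centered rectangular box with half-side $G$ in that direction and all other half-sides $1$. By Lemma \ref{lem:geo}(i) there is a constant $C_2\ge1$ such that, for $\eta\in U$,
\begin{equation}\label{eq:osc}
\osc_{S_{p,\tau}}\eta\le C_2\ \text{ if }\tau\le1/T,\qquad\osc_{S_{p,\tau}}\eta\le C_2G\ \text{ if }\tau\le1 .
\end{equation}
Let $Q_b=\{(\eta,0)+t\nu_p:\eta\in U,\ |t|\le b\}$. Then $|Q_H|=C_1\rho$, so $\E|X(f_{Q_H})-\rho|\ge\rho/4$ by Lemma \ref{lem:empty}. On $Q_A$ we have $V^*\gtrsim A^{-d-1}$ by (C3). Hence
\[
\E|X(f_{Q_A})-\rho|\le\sigma(Q_A)^{1/2}\lesssim A^{d+1}\D^{1/2},
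\]
and the left side is at most $\rho/8$.

We can write $f_{Q_H}-f_{Q_A}=\sum_i(f_i+\overline{f_i})$, where $\hat f_i((\eta,0)+t\nu_p)$ is the product of the cutoff adapted to $U$ and of $\theta_i(t)$. We have $\|f_i\|_1\lesssim1$. For at least one $i\in I$, therefore,
\begin{equation}\label{eq:res}
\E|X(f_i)|\gtrsim\rho/\log A .
\end{equation}

\emph{Step 2: spectral mass.} Put $s_i=2dC_2$ if $t_i\ge8dC_2T$, and $s_i=2dC_2G$ otherwise. Put $\tau_i=4s_i/t_i$. Then $\tau_i\le1/T$ in the first case and $\tau_i\le1$ in the second. In both cases
\begin{equation}\label{eq:st}
s_i^kt_i\lesssim H .
\end{equation}
For every $x\in\Omega$, with slope $p$, define
\[
\Xi_{x,i}:=\{(\eta,0)+t\nu_p:\ |t-t_i|\le t_i/2,\ \osc_{S_{p,\tau_i}}\eta\le s_i\}.
\]
This convex body depends continuously on $p$, is symmetric about $t_i\nu_p$, and omits the origin. If $x$ is not flat, then by \eqref{eq:osc} its contraction by the factor $1/(2d)$ about its center contains the support of $\hat f_i$. Lemma \ref{lem:spread} and \eqref{eq:res} give
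\begin{equation}\label{eq:lower}
\sum_{i\in I}\frac{\sigma(\Xi_{x,i})}{|\Xi_{x,i}|}\gtrsim\frac{\rho}{(\log A)^3}\qquad\text{if $x$ is not flat.}
\end{equation}

\emph{Step 3: integration over the boundary.} By John's theorem and Lemma \ref{lem:geo}(ii),
\[
|\Xi_{x,i}|\asymp\frac{t_is_i^k}{|S_{p,\tau_i}|}\asymp\frac{s_i^d}{|K_{p,\tau_i}|}.
\]
For $\xi\in\Xi_{x,i}$ we have $2s_i\le t\tau_i\le6s_i$. Lemma \ref{lem:geo}(iv) therefore yields
\[
V(\xi)\gtrsim|\Xi_{x,i}|^{-1}\qquad\text{and}\qquad(x,\varphi(x))\in K_{p,\tau_i}\subset K(\xi/(12s_i)).
\]
Fix $\xi$ and $i$, and suppose that $F=\{x\in\Omega:\xi\in\Xi_{x,i}\}$ is not empty. Then $F$ lies in the projection of $K(\xi/(12s_i))$, and this cap contains a vertical segment of length $\gtrsim\tau_i$. By \eqref{eq:chord}, \eqref{eq:hom} and \eqref{eq:st},
\[
|F|\lesssim s_i^dV(\xi)/\tau_i\lesssim HV(\xi).
\]
Fubini's theorem and \eqref{eq:V} now give
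\[
\int_\Omega\frac{\sigma(\Xi_{x,i})}{|\Xi_{x,i}|}\,dx\lesssim H\int V^2d\sigma\lesssim H\D .
\]
We sum over $i$ and compare with \eqref{eq:lower}. The points that are not flat lie in a set of measure $\lesssim(\log A)^4H\D/\rho\asymp(\log A)^4\D/G$. For large $R$ this measure is at most $\beta$.
\end{proof}

\subsection{Classification of Flat Pieces}

We first show that a shear and an anisotropic dilation turn each flat piece into a new chart.

\begin{proposition}\label{prop:child}
Let $p$ be the slope of a flat point. Then there is a chart with parameter $A^{1/4}$ whose volume is at most $A^{a+1}$ times that of the given chart, and whose cone is contained in
\[
\{t\nu_q:\ t\ne0,\ |q-p|\le A^{-9}\}\subset\Gamma .
\]
\end{proposition}

\begin{proof}
We have $G^{-k}\lesssim|S_{p,\tau}|\lesssim1$ for $1/T\le\tau\le1$. Hence one of the numbers $\tau=M_0^j/T$ with $0\le j\le\log_2A$ satisfies
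\[
|S_{p,M_0\tau}|\le2|S_{p,\tau}| .
\]
By the choice of $a$ we have $\tau\le A^{-10}$. Choose an affine map $x\mapsto x'=M(x-x_c)$ that takes $S_{p,\tau}$ to a set between $B_4$ and $B_{4k}$. Flatness gives $\|M\|\lesssim G$. The image of $S_{p,M_0\tau}$ lies in $B_{r_1}$ by the choice of $r_1$. The new coordinates are $x'$ and $z'=\ell_p/(2\tau)$. Volumes are multiplied by a factor $\asymp(\tau|S_{p,\tau}|)^{-1}\lesssim TG^k$, so by at most $A^{a+1}$.

By Lemma \ref{lem:geo}(iii), every slice at a height $z'\in[1,2]$ contains $B_4$ in its $O(G\tau)$-neighborhood. Being convex, it contains $B_2$. This is (C1).

Points of the body with $z'\le M_0/2$ satisfy $|x'|\le r_1$. Joining a higher point to a lowest one gives $|x'|\le r_1+4r_1z'/M_0$. Thus $8|x'|\le r_0+z'$ everywhere, which is (C2).

The frequency $(\eta',t')$ in the new coordinates corresponds to $(\eta,0)+t\nu_p$ with $\eta=M^T\eta'$ and $t=t'/(2\tau)$. Lemma \ref{lem:geo}(v) gives (C3) with a parameter $O(G^d)$, which is at most $A^{1/4}$. Finally, $|\eta'|<3|t'|$ implies $|\eta|\lesssim G\tau|t|$, and so $|\eta|\le A^{-9}|t|$.
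\end{proof}

Two flat points whose slopes differ by more than $A^{-8}$ thus give two charts with disjoint cones. It remains to treat the case of a single slope. Here we use the following statement in dimension $k$, which will be the induction hypothesis.

\begin{itemize}
\item[(H$_k$)] For every point field $Y$ of density $\rho'$ in $\R^k$ and every convex body $S\subset\R^k$ such that $R'=(\rho'|S|)^{1/k}$ is sufficiently large in terms of $k$,
\[
\int_{1/R'}^1\Var Y(\lambda S)\frac{d\lambda}\lambda\ge c_k(\log R')^k .
\]
\end{itemize}

\begin{proposition}\label{prop:facet}
Assume \emph{(H$_k$)}. Let $x_0\in B_1$ be a flat point with slope $p$, and suppose that all flat points have slopes within $A^{-8}$ of $p$. Then $\D(\Gamma)\gtrsim(\log A)^d$.
\end{proposition}

\begin{proof}
Put $\tau_1=A^{-7}$, $\tau_2=A^{-2}$, $S=S_{p,\tau_2}$, $L=\beta^{-1/(2d+1)}$ and $n=L^{1/5}$. Then $\log n\asymp\log A$.

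\emph{Step 1: the model set.} Every flat point $x$ satisfies, by convexity and Lemma \ref{lem:geo}(i),
\[
\ell_p(x,\varphi(x))\le(\nabla\varphi(x)-p)\cdot(x-x_0)\le r_0A^{-8}\le\tau_1 .
\]
So all flat points lie in $S_{p,\tau_1}$, and Proposition \ref{prop:detect} gives $|S_{p,\tau_1}|\ge|B_1|-\beta\gtrsim1$.

The convex function $\ell_p(x,\varphi(x))$ takes values in $[0,\tau_2]$ on $S$. Its gradient therefore has norm at most $1$ at distance more than $\tau_2$ from $\partial S$. Since $|p|\le1$, almost all such points belong to $\Omega$. Hence $|S\setminus S_{p,\tau_1}|\lesssim\beta+\tau_2\lesssim\beta$.

From now on we use $\ell_p$ as the vertical coordinate $z$. This preserves volumes and turns the frequency $(\eta,0)+t\nu_p$ into $(\eta,t)$. The cone $\Gamma$ then contains $\{|\eta|\le|t|,\ t\ne0\}$. By Lemma \ref{lem:geo}(i) and (iii),
\begin{equation}\label{eq:model}
|\Sigma_{p,z}\,\triangle\,S|\lesssim\beta\ \text{ for }\tau_1\le z\le\tau_2,\qquad|\Sigma_{p,z}\,\triangle\,S|\lesssim(1+z)^k\ \text{ for all }z\ge0 .
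\end{equation}
Our model for $K$ is the half-cylinder $Z=S\times[0,\infty)$.

\emph{Step 2: comparison with the model.} We claim that, for $|\eta|\le L$ and $A^3\le|t|\le A^5$,
\begin{equation}\label{eq:compare}
\int_1^2|\widehat\chi_S(\lambda\eta)|^2d\lambda\lesssim t^2\int_{1/2}^4|\widehat\chi_K(\lambda\eta,\lambda t)|^2d\lambda .
\end{equation}
By symmetry let $t>0$. Fix $\vartheta\in C_c^\infty(\frac12,4)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[1,2]$. Put
\[
b=\int\vartheta(\lambda)|\widehat\chi_S(\lambda\eta)|^2d\lambda,\qquad g(\lambda)=\lambda\vartheta(\lambda)\overline{\widehat\chi_S(\lambda\eta)},\qquad\Psi(x,z)=\hat g(\eta\cdot x+tz).
\]
Proposition \ref{prop:cap} and \eqref{eq:hom}, both in dimension $k$, give $b\gtrsim L^{-2k}$. Direct integration gives
\[
\int_K\Psi=\int g(\lambda)\widehat\chi_K(\lambda\eta,\lambda t)\,d\lambda,\qquad\int_Z\Psi=\frac b{2\pi it}.
\]
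We have $\hat g(s)=\int_S\psi(s-\eta\cdot y)\,dy$, where $\psi$ is the Fourier transform of $\lambda\vartheta(\lambda)$, a fixed Schwartz function. For $(x,z)\in K\cup Z$ and $y\in S$, Lemma \ref{lem:geo}(i) gives $\eta\cdot(x-y)+tz\ge tz/2-2r_0L$. Hence $|\Psi|\lesssim(1+tz/L)^{-k-2}$ on $K\cup Z$. Splitting at the heights $\tau_1$ and $\tau_2$ and using \eqref{eq:model}, we find
\[
t\int_{K\triangle Z}|\Psi|\lesssim t\tau_1+\beta L+\frac{L^2}{t\tau_2}\lesssim\beta L^2=L^{-2k-1}.
\]
This is negligible compared with $b$, so $b\lesssim t|\int_K\Psi|$. Since $\|g\|_2\lesssim b^{1/2}$, the Cauchy--Schwarz inequality proves \eqref{eq:compare}.

\emph{Step 3: projection of slabs.} Choose the density $\rho=A^4$, and let $w(z)=2(1-|z|)_+$. Let $h$ be a power of $2$ with $n\le\rho h\le n^2$. There are $\asymp\log n$ such numbers. The random measure
\[
Y_h(E):=\int\chi_E(x)\,w(z/h)\,dX(x,z)
\]
is a point field of density $2\rho h$ in $\R^k$. Put $f_{h,\lambda}(x,z)=\chi_{\lambda S}(x)w(z/h)$. By (H$_k$) and \eqref{eq:spec},
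\begin{equation}\label{eq:ind}
\int_{n^{-3}}^1\int|\hat f_{h,\lambda}|^2d\sigma\,\frac{d\lambda}\lambda\gtrsim(\log n)^k .
\end{equation}
We show that \eqref{eq:ind} remains true when the inner integral is restricted to
\[
W_h:=\{(\eta,t):\ |\eta|\le L,\ L^{-d-1}\le h|t|\le L\}.
\]

First consider the frequencies with $|\eta|>L$ or $h|t|>L$. Let $m$ be the uniform probability density on $[-\sqrt k/L,\sqrt k/L]^k\times[-h/L,h/L]$. At these frequencies $|\hat m|\le\frac12$, so they contribute at most $4\E|X(f)|^2$ to the inner integral, where $f=f_{h,\lambda}-f_{h,\lambda}*m$. We have $\|f\|_2^2\lesssim h/L$, and $f$ is supported in $P=[-r_0,r_0]^k\times[-2h,2h]$. Lemma \ref{lem:geo}(v) with $\tau=h\in[\tau_1,1/A]$ gives $V^*\gtrsim h$ on $P^*$. Thus $\sigma(P^*)\lesssim\D h^{-2}$ by \eqref{eq:V}, and Lemma \ref{lem:local} yields
\[
\E|X(f)|^2\lesssim(\rho^2h^2+\D)/L\lesssim1/n .
\]

Next consider $|\eta|\le L$ and $h|t|<L^{-d-1}$. Lemma \ref{lem:geo}(v) with $\tau=hL^{d+1}\in[\tau_1,1/A]$ gives $V^*\gtrsim hL$ there, whereas $|\hat f_{h,\lambda}|\lesssim h$. By \eqref{eq:V}, these frequencies contribute $\lesssim\D L^{-2}\lesssim1/n$.

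Altogether the complement of $W_h$ contributes $O(n^{-1}\log n)$ to \eqref{eq:ind}. Therefore
\begin{equation}\label{eq:ind2}
\int_{W_h}h^2|\hat w(ht)|^2\int_{n^{-3}}^1|\widehat\chi_{\lambda S}(\eta)|^2\frac{d\lambda}\lambda\,d\sigma(\eta,t)\gtrsim(\log n)^k .
\end{equation}

\emph{Step 4: summation.} Let $(\eta,t)\in W_h$. Then $(\eta,t)\in\Gamma$, and \eqref{eq:compare} applies to $(\Lambda\eta,\Lambda t)$ for all $\Lambda\in[n^{-3}/2,1]$. We multiply it by $\Lambda^{2k}$ and sum over the powers of $2$ in $[n^{-3}/2,1/2]$. This gives
\[
\int_{n^{-3}}^1|\widehat\chi_{\lambda S}(\eta)|^2\frac{d\lambda}\lambda\lesssim t^2\int_{n^{-3}/4}^2|\widehat\chi_{\lambda K}(\eta,t)|^2\frac{d\lambda}\lambda .
\]
Insert this into \eqref{eq:ind2} and sum over $h$. Since $|\hat w(s)|\lesssim\min(1,s^{-2})$, we have $\sum_hh^2t^2|\hat w(ht)|^2\lesssim1$. Consequently
\[
(\log n)^{k+1}\lesssim\int_{n^{-3}/4}^2\int_\Gamma|\widehat\chi_{\lambda K}|^2d\sigma\,\frac{d\lambda}\lambda .
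\]
All these dilations satisfy $A\le\rho\lambda^d\le R^{1/2}$, so \eqref{eq:transfer} bounds the right side by $\D(\Gamma)$.
\end{proof}

\section{Lower Bounds for the Discrepancy}\label{sec:main}

We now combine the propositions of Section \ref{sec:flat}. Let $F(K)$ be the number of facets of $K$ if $K$ is a polytope, and $F(K)=\infty$ otherwise.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are constants $c_d,R_d>0$ with the following property. Let $K\subset\R^d$ be a convex body, let $X$ be a point field of density $\rho$, and put
\[
R=(\rho|K|)^{1/d},\qquad\D=\int_{1/R}^1\Var X(\lambda K)\frac{d\lambda}\lambda .
\]
\begin{enumerate}
\item[(i)] If $R\ge R_d$, then $\D\ge c_d(\log R)^d$.
\item[(ii)] For every positive integer $m\le F(K)$ there is $R(K,m)$, independent of $X$, such that $\D\ge c_d\,m\,(\log R)^d$ whenever $R\ge R(K,m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
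By scaling, let $|K|=1$. We prove (i), which is (H$_d$), by induction.

Let $d=1$. Lemma \ref{lem:empty} gives $\sigma([-C_1R,C_1R])\ge R^2/16$. For $\Lambda\ge1/R$, the caps of $\Lambda K$ satisfy $V\gtrsim1/R$ on this interval. By Proposition \ref{prop:cap}, each range $[\Lambda,2\Lambda]\subset[1/R,1]$ contributes $\gtrsim1$ to $\D$. This proves (i), and also (ii) because $F(K)=2$.

Let $d\ge2$ and assume (H$_{d-1}$). In both parts we may assume $\D\le(\log R)^{d+1}$, since otherwise the assertion holds for large $R$.

\emph{Claim.} The cone $\Gamma_1$ of any chart with parameter $R^\epsilon$ and volume at most $R^{1/4}$ satisfies $\D(\Gamma_1)\gtrsim(\log R)^d$.

To prove this, put $A_j=R^{\epsilon/j^2}$, so that $A_{j+1}\ge A_j^{1/4}$. Let $J$ be the largest index with $\log A_J\ge(\log R)^{1/5}$. Then
\[
J\asymp(\log R)^{2/5},\qquad\log A_J\le4(\log R)^{1/5},\qquad\prod_{j\ge1}A_j^{a+1}\le R^{1/4}.
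\]
We construct charts with parameters $A_j$, volumes at most $R^{1/4}\prod_{i<j}A_i^{a+1}$, and cones $\Gamma_j$ such that
\[
\D(\Gamma_j)\le2^{1-j}\D(\Gamma_1).
\]
Each of them satisfies \eqref{eq:stand} as long as $j\le J$. Suppose that the $j$-th chart is given and $j<J$. By Proposition \ref{prop:detect} it has a flat point in $B_1$, with slope $p$, say.

If all flat points have slopes within $A_j^{-8}$ of $p$, we stop. Proposition \ref{prop:facet} then gives
\[
\D(\Gamma_1)\ge2^{j-1}\D(\Gamma_j)\gtrsim2^jj^{-2d}(\log R)^d\gtrsim(\log R)^d,
\]
as claimed. Otherwise Proposition \ref{prop:child} provides two charts with parameter $A_{j+1}$ whose cones are disjoint subsets of $\Gamma_j$. One of the two cones carries at most half of $\D(\Gamma_j)$, and we continue with its chart.

The construction cannot reach $j=J$. If it did, Proposition \ref{prop:crude} would give
\[
\D\ge2^{J-1}\exp\big(-16d(\log R)^{1/5}\big)>(\log R)^{d+1}.
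\]
This proves the claim. Part (i) follows by applying it to a chart from Lemma \ref{lem:first}.

For (ii), recall that the support of the surface area measure of $K$ has $F(K)$ elements \cite{Sch}. Choose $\lceil m/2\rceil$ pairwise non-parallel vectors $u$ in this support, and for each take the chart of Lemma \ref{lem:first}. In that chart, $u$ corresponds to the slope $0$. Fix $\delta\in(0,1)$ so small that the cones $\{t\nu_q:t\ne0,\ |q|\le2\delta\}$ of the different charts are disjoint in the original frequency space.

In each chart, the set $\{|\nabla\varphi|<\delta\}$ has a positive measure that does not depend on $R$ or $X$. We use the parameter $A=R^\epsilon$. By Proposition \ref{prop:detect}, this set contains a flat point once $R$ is large in terms of $K$ and $m$. Proposition \ref{prop:child} then gives $\lceil m/2\rceil$ charts with disjoint cones, parameter $R^\epsilon$, and volume at most $R^{1/4}$. Applying the claim to each of them and adding the results proves (ii).
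\end{proof}

For a randomly translated periodic point set, part (i) is \eqref{eq:intro}. Since a supremum is at least as large as an average, we obtain the extension of the theorems of Roth and Beck.

\begin{corollary}
Let $K\subset\R^d$ be a convex body and let $N|K|\ge R_d^d$. Then every set of $N$ points in $[0,1)^d$ satisfies
\[
\sup_{x,\ 0<\lambda\le1}|D(x,\lambda)|\ge c_d'\big(\log(N|K|)\big)^{(d-1)/2}.
\]
If $K$ is not a polytope, then $(\log N)^{-(d-1)/2}\inf_{\mathcal P}\sup_{x,\lambda}|D(x,\lambda)|\to\infty$ as $N\to\infty$.
\end{corollary}

\section{Optimality}\label{sec:opt}

The exponent in Theorem \ref{thm:main}(i) cannot be increased in any dimension. The example is the classical one of admissible lattices \cite{Frolov,Skr}, and we include the short computation.

\begin{proposition}
There is a stationary point process $X$ of intensity $1$ in $\R^d$ such that $\Var X([0,\lambda]^d)\lesssim(\log2\lambda)^{d-1}$ for all $\lambda\ge1$. In particular, $\D\lesssim(\log R)^d$ for $K=[0,R]^d$ and $R\ge2$.
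\end{proposition}

\begin{proof}
The ring of integers of a totally real number field of degree $d$ gives, after scaling, a lattice $\Lambda^*$ of covolume $1$ with $|\xi_1\cdots\xi_d|\ge c$ for all $\xi\in\Lambda^*\setminus\{0\}$. Let $X$ be a uniformly random translate of its dual lattice. Then $\sigma$ is the counting measure of $\Lambda^*\setminus\{0\}$, so
\[
\Var X([0,\lambda]^d)\le\sum_{\xi\in\Lambda^*\setminus\{0\}}\prod_{i=1}^d\min(\lambda,|\xi_i|^{-1})^2 .
\]
Assign to $\xi$ the smallest integers $j_i\ge0$ with $|\xi_i|\le2^{j_i}/\lambda$, and put $v_j=2^{j_1+\dots+j_d}\lambda^{-d}$. An axis-parallel box of volume less than $c$ contains at most one lattice point. Hence $O(v_j)$ vectors belong to the index $j$, and none do if $v_j<c$. Each contributes $O(v_j^{-2})$. The variance is thus $\lesssim\sum_{v_j\ge c}v_j^{-1}\lesssim(\log2\lambda)^{d-1}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

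\subsection{Lemmata on Point Fields}\label{sec:proofsA}

\subsubsection{Proof of Lemma \ref{lem:empty}}

The statement is invariant under linear maps, so let $Q=[-1,1]^d$. Choose $r$ with $\int_{|y|>r}|f_Q|\le\frac18$. If $C_1$ is large, then $\mathbb P(X(B_r)>0)\le\rho|B_r|\le\frac14$. By Markov's inequality, $\int_{|y|>r}|f_Q|\,dX$ exceeds $\rho/2$ with probability at most $\frac14$. Hence $|X(f_Q)|\le\rho/2$ with probability at least $\frac12$, which gives the first assertion. The second follows from \eqref{eq:spec}, because $\hat f_Q(0)=1$ and $|\hat f_Q|\le\chi_Q$. \qed

\subsubsection{Proof of Lemma \ref{lem:spread}}

The ratios $\E|X(f)|/(\rho\|f\|_1)$ and $\sigma(\Xi)/(\rho|\Xi|)$ are invariant under linear maps. We may therefore assume $B_1\subset\Xi-\xi_0\subset B_d$, so that $\hat f$ is supported in $\xi_0+B_{1/2}$. Let $\hat g$ be the translate by $\xi_0$ of a fixed smooth function between $\chi_{B_{1/2}}$ and $\chi_{B_1}$. Then $f=f*g$, and stationarity gives $\E|X(f)|\le\|f\|_1\E|X(g)|$. Thus $\E|X(g)|\ge\kappa\rho$.

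Since $\hat g(0)=0$, we have $\E|X(g)|^2\le\sigma(\Xi)$. On the event $X(B_r)>0$ we use the Cauchy--Schwarz inequality, and on its complement the decay of $g$. This gives, for every $r>0$,
\[
\kappa\rho\le(\rho|B_r|)^{1/2}\sigma(\Xi)^{1/2}+\rho\int_{|y|>r}|g|\le(\rho|B_r|)^{1/2}\sigma(\Xi)^{1/2}+C\rho r^{-d}.
\]
The choice $r^d=2C/\kappa$ yields $\sigma(\Xi)\gtrsim\kappa^3\rho$. \qed

\subsubsection{Proof of Lemma \ref{lem:local}}

Since $X$ is positive, $|X(f)|^2\le X(|f|^2)X(P)$. By \eqref{eq:spec}, this implies $\E|X(f)|^2\le\|f\|_2^2\,\gamma(2P)$. By rescaling one fixed function, we find a Schwartz function $g\ge0$ with $g\ge1$ on $3P$, with $\hat g$ supported in $P^*$, and with $|\hat g|\lesssim|P|$. Both identities in \eqref{eq:spec} together give
\[
|P|\,\gamma(2P)\le\E X(g)^2\lesssim|P|^2(\rho^2+\sigma(P^*)).
\]
Combining the two estimates proves the lemma. \qed

\subsection{The Lemma on Charts}\label{sec:proofsB}

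\subsubsection{Proof of Lemma \ref{lem:geo}}

(i). Since $(0,1)\in K$, we have $\min_K\nu_p\le1$. By (C2), $\ell_p\ge z-2|x|-1\ge6|x|-r_0-1$ on $K$. Both assertions follow, as $r_0\ge1$.

(ii). Let $y_0\in K$ satisfy $\ell_p(y_0)=0$. By (i) and (C2), $\nu_p\cdot y_0\ge-r_0$. Hence $\ell_p\le2+r_0$ on the segment $\{0\}\times[1,2]\subset K$. Contracting this segment towards $y_0$ by the factor $\tau/(2+r_0)$ gives a vertical segment in $K_{p,\tau}$. The lower bound for the volume follows from \eqref{eq:chord}. The upper bound holds because all vertical chords of the cap have length at most $\tau$.

(iii). The point $(0,2)\in K$ has $\ell_p\ge1$. The segment from a point of $K_{p,\tau}$ to $(0,2)$ therefore reaches the level $\ell_p=z$ within a fraction $z$ of its length. By (i), its projection moves by at most $r_0z$ on the way.

(iv). If $y\in K$ and $\ell_p(y)=\tau$, then $\xi\cdot(y-y_0)\ge t\tau-\osc_{S_{p,\tau}}\eta>0$. By convexity, $\xi\cdot(y-y_0)>0$ also when $\ell_p(y)>\tau$. So $\xi$ attains its minimum over $K$ in $K_{p,\tau}$. Its oscillation over this cap is at most $2t\tau$, which gives the inclusion. The volume bound follows from \eqref{eq:hom}.

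(v). Since $V^*$ is even, let $t\ge0$. Put $u=1+|\eta|+\tau t$. If $t\le2r_0u$, then $|\xi|\lesssim u$, and (C3) gives $V^*(\xi)\gtrsim A^{-1}u^{-d}\gtrsim\tau|S_{p,\tau}|u^{-d}$. Otherwise $\tau'=2r_0u/t$ lies in $[\tau,1]$, and $\osc_{S_{p,\tau'}}\eta\le r_0|\eta|<t\tau'$. By (iv) and (ii),
\[
V(\xi)\gtrsim u^{-d}|K_{p,\tau'}|\ge u^{-d}|K_{p,\tau}|\gtrsim\tau|S_{p,\tau}|u^{-d}.
\]
This proves (v). \qed

\begin{thebibliography}{99}

\bibitem{BL} I. B\'ar\'any and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika}, 35:274--291, 1988.

\bibitem{BeckI} J. Beck. Irregularities of distribution. I. \emph{Acta Math.}, 159:1--49, 1987.

\bibitem{BeckII} J. Beck. Irregularities of distribution. II. \emph{Proc. London Math. Soc. (3)}, 56:1--50, 1988.

\bibitem{BC} J. Beck and W. W. L. Chen. \emph{Irregularities of Distribution}. Cambridge University Press, 1987.

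\bibitem{Beretti} T. Beretti. The Fourier transform of planar convex bodies and discrepancy over intervals of rotations. arXiv:2408.15412, 2024.

\bibitem{BCT} L. Brandolini, L. Colzani, and G. Travaglini. Irregularities of distribution and Fourier transforms of multi-dimensional convex bodies. arXiv:2503.00973, 2025.

\bibitem{BT} L. Brandolini and G. Travaglini. Irregularities of distribution and geometry of planar convex sets. \emph{Adv. Math.}, 396:108162, 2022.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones. \emph{An Introduction to the Theory of Point Processes, Vol. I}. Springer, 2nd edition, 2003.

\bibitem{Drmota} M. Drmota. Irregularities of distributions with respect to polytopes. \emph{Mathematika}, 43:108--119, 1996.

\bibitem{Frolov} K. K. Frolov. An upper bound for the discrepancy in the $L_p$-metric, $2\le p<\infty$. \emph{Dokl. Akad. Nauk SSSR}, 252:805--807, 1980.

\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 2nd edition, 1990.

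\bibitem{Kar1} G. K\'arolyi. Geometric discrepancy theorems in higher dimensions. \emph{Studia Sci. Math. Hungar.}, 30:59--94, 1995.

\bibitem{Kar2} G. K\'arolyi. Irregularities of point distributions relative to homothetic convex bodies I. \emph{Monatsh. Math.}, 120:247--279, 1995.

\bibitem{KP} G. Kutyniok and P. Petersen. Classification of edges using compactly supported shearlets. \emph{Appl. Comput. Harmon. Anal.}, 42:245--293, 2017. arXiv:1411.5657.

\bibitem{Mont} H. L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. American Mathematical Society, 1994.

\bibitem{Roth} K. F. Roth. On irregularities of distribution. \emph{Mathematika}, 1:73--79, 1954.

\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, 2nd edition, 2014.

\bibitem{Skr} M. M. Skriganov. Constructions of uniform distributions in terms of geometry of numbers. \emph{St. Petersburg Math. J.}, 6:635--664, 1995.

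\end{thebibliography}

\end{document}
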